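\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\bG}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\wt}{\widetilde}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\bspm}{\left(\begin{smallmatrix}}
\newcommand{\espm}{\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
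\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness of Fourier-Jacobi models for $\bG_2$]{Uniqueness of Fourier-Jacobi models for $\bG_2$\\ over local and finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Fourier-Jacobi models of the split group $\bG_2$ are unique over every local field of characteristic different from $2$, including $\BR$ and $\BC$. This settles a conjecture of Liu and Zhang and removes its self-duality hypothesis. Over finite fields of odd characteristic, we show that the optimal bound for the multiplicities is two, and we determine all the cases in which it is attained.
\end{abstract}

\maketitle

\section{Introduction}

For classical groups over local fields of characteristic zero, Fourier-Jacobi models are known to be unique \cite{BR,GGP,Su1,SZ2,LS}. This fact underlies the local Gan-Gross-Prasad conjecture and the local functional equations of many Rankin-Selberg integrals. The split exceptional group $\bG_2$ has a model of the same kind, which occurs in Ginzburg's integral for the standard $L$-function \cite{Gi}.

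Let $k$ be a local or finite field of characteristic different from $2$, and let $\psi$ be a non-trivial unitary character of $k$. Let $P=MV$ be the maximal parabolic subgroup of $G=\bG_2(k)$ whose Levi factor $M\cong\GL_2(k)$ contains the long simple root, and put $J=\SL_2(k)\ltimes V$. The group $V$ has a three-dimensional Heisenberg quotient, so there is a Weil representation $\omega_\psi$ of $\wt\SL_2(k)\ltimes V$. If $\pi$ is an irreducible genuine representation of the metaplectic group $\wt\SL_2(k)$, then $\pi\otimes\omega_\psi$ descends to $J$. (For finite $k$, one uses $\SL_2(k)$ itself.) The Fourier-Jacobi models of an irreducible representation $\Pi$ of $G$ are the non-zero elements of $\Hom_J(\Pi,\pi\otimes\omega_\psi)$.

Liu and Zhang proved that, over a finite field, this space has dimension at most one unless $\pi$ is an irreducible principal series \cite[Theorem A]{LZ1}. They conjectured the same bound over local fields, for all $\pi$ and all self-dual $\Pi$ \cite[Conjecture 6.2]{LZ1}. Our main result proves the conjecture with no hypothesis on $\Pi$.

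\begin{thmA}[Theorem \ref{thm:padic} and Theorem \ref{thm:arch}]
Let $k$ be a local field, archimedean or not, of characteristic different from $2$. For every irreducible representation $\Pi$ of $\bG_2(k)$ and every irreducible genuine representation $\pi$ of $\wt\SL_2(k)$,
$$\dim\Hom_J(\Pi,\pi\otimes\omega_\psi)\le 1.$$
If this space is non-zero, then $\Pi$ is self-dual.
\end{thmA}

Representations are smooth and admissible if $k$ is non-archimedean. They are Casselman-Wallach representations, with continuous homomorphisms, if $k$ is archimedean. In characteristic $2$ the Heisenberg quotient of $V$ becomes abelian, and the model is not defined.

The case where $\pi$ is a principal series and $\Pi$ is not supercuspidal was announced without proof in \cite[Remark 6.1]{LZ1}. The $p$-adic conjecture was restated in \cite[\S1]{LZ2}, together with the special case needed for the local functional equation of Ginzburg's integral. We know of no earlier proof of either statement.

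Over finite fields, two things were known about the principal series $I(\chi)$ left out of \cite[Theorem A]{LZ1}. Some multiplicity is at least two when the field is large \cite[Remark 7.2]{LZ1}, and cuspidal $\Pi$ have multiplicity at most one, by a computation with character tables \cite{LZ2}. We treat this case completely. Let $Q$ be the other maximal parabolic subgroup, with Levi factor $L\cong\GL_2(k)$, and let $\Gamma$ be the Gelfand-Graev representation of $G$. We normalize $I(\chi)$ as in Section \ref{sec:weil}.

\begin{thmB}[Theorem \ref{thm:finite}]
Let $k=\mathbb{F}_q$ with $q$ odd, and let $\chi$ be a character of $k^\times$ with $\chi^2\ne1$. Then
$$\Ind_J^G(I(\chi)\otimes\omega_\psi)\cong\Gamma\oplus\bigoplus_\sigma\Ind_Q^G(\sigma),$$
where $\sigma$ runs over the $q$ irreducible generic representations of $L$ with central character $\chi$. The sum over $\sigma$ is multiplicity free and has $q+2$ constituents. Exactly $q$ representations occur twice on the left, namely the generic constituents of the $\Ind_Q^G(\sigma)$, and all others occur at most once.
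\end{thmB}

Together with \cite[Theorem A]{LZ1}, this shows that $\dim\Hom_J(\Pi,\pi\otimes\omega_\psi)\le2$ for all $\Pi$ and $\pi$, and it lists every case of equality. In particular, the hypothesis of that theorem is necessary for every $q$.

The proof of Theorem A uses the Gelfand-Kazhdan method \cite{GK,Sh}, with the anti-involution of \cite{LZ1} up to conjugation. On the open Bruhat cell, the problem is a rank one case of those in \cite{Su1,SZ2}, and we use the Fourier transform as is done there and in \cite{AGRS}. The main difficulty lies on the cell of codimension one, which contains a family of orbits that the anti-involution does not preserve. For non-archimedean $k$, these orbits matter only when $\pi$ is an irreducible principal series. We then pass to another model by exchanging roots, as in the unfolding of Ginzburg's integral. For archimedean $k$, we use the Casimir operator. Metrical properness and unipotent incompatibility, the two tests of Jiang, Sun and Zhu \cite{JSZ}, remove some of the strata. Two further strata have isotropic normal spaces, and we remove them with a third test based on the first order terms of the Casimir operator. Finally, we remove the self-duality hypothesis with the help of the Langlands classification, which is used for the same purpose for a model of $E_7$ in \cite{Ge}.

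Section \ref{sec:group} fixes the notation and rewrites the model for principal series. Section \ref{sec:open} explains the strategy and treats the open cell. Theorem A is proved in Sections \ref{sec:padic} and \ref{sec:arch}, and Theorem B in Section \ref{sec:finite}.

\section{The group \texorpdfstring{$\bG_2$}{G2} and its Fourier-Jacobi models}\label{sec:group}

\subsection{Roots and subgroups}
Let $\alpha$ and $\beta$ be the short and the long simple root. The other positive roots are
$$\gamma=\alpha+\beta,\qquad\zeta=2\alpha+\beta,\qquad\theta=3\alpha+\beta,\qquad\kappa=3\alpha+2\beta.$$
For a root $r$ we use the notation $U_r$, $\bx_r(t)$, $w_r(t)=\bx_r(t)\bx_{-r}(-t^{-1})\bx_r(t)$ and $w_r=w_r(1)$ of \cite{St}. The rank one subgroups attached to two orthogonal roots commute. The orthogonal pairs are $(\alpha,\kappa)$, $(\gamma,\theta)$ and $(\zeta,\beta)$. We often use the reflections
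\begin{equation}\label{eq:refl}
s_\alpha:\ \beta\leftrightarrow\theta,\ \ \gamma\leftrightarrow\zeta,\ \ \kappa\mapsto\kappa;\qquad\quad
s_\theta:\ \beta\leftrightarrow\kappa,\ \ \alpha\leftrightarrow-\zeta,\ \ \gamma\mapsto\gamma.
\end{equation}
Let $B=TU$ be the Borel subgroup, and let $h(a,b)\in T$ be the element on which $\gamma=a$ and $\alpha=b$. Then
$$\beta^\vee(t)=h(t,t^{-1}),\quad\kappa^\vee(t)=h(t,1),\quad\theta^\vee(t)=h(1,t),\quad\zeta^\vee(t)=h(t,t).$$
Put $T_1=\beta^\vee(k^\times)$ and $A=\kappa^\vee(k^\times)$. We identify $M$ with $\GL_2(k)$ so that $h(a,b)=\diag(a,b)$ and $w_\beta=\bspm0&1\\-1&0\espm$, with $U_\beta$ upper triangular. Put
$$V_1=U_\theta U_\kappa,\qquad Z=U_\zeta V_1,\qquad V=U_\alpha U_\gamma Z,\qquad N=U_\beta U_\gamma Z.$$
Then $Q=LN$, and $A$ is the center of $L$.

We identify $V/Z$ with the space $k^2$ of column vectors, with $U_\gamma$ as first and $U_\alpha$ as second coordinate. The elements of the Heisenberg group $V/V_1$ are written $[u,z]$ with $u\in k^2$, $z\in k$, so that
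$$[u,z]^{-1}=[-u,-z],\qquad m[u,z]m^{-1}=[mu,\det(m)z]\quad(m\in M).$$
Put $\bar J=J/V_1$. We view $\psi$ as a character of $Z$ through $Z/V_1\cong k$. Let $\psi_\alpha$ be the character of $U$ which is $\psi$ on $U_\alpha$ and trivial on the other root groups, and let $\psi_U$ be a generic character of $U$.

\subsection{An anti-involution and the Bruhat cells}
Let $d=h(-1,1)$, and define ${}^\iota g=dgd$ and ${}^\tau g=dg^{-1}d$. Both maps preserve $J$ and $V_1$. We have ${}^\tau[u,z]=[-du,z]$, and $\tau$ fixes $U_{\pm r}$ pointwise for $r=\beta,\gamma,\zeta,\theta$. Hence it fixes $w_r(t)$ for these $r$.

If $t\in T$ satisfies $t^2=1$ and $r(t)=-1$, then $w_rt$ is an involution. So
$$\eta_0=1,\qquad\eta_1=w_\alpha h(1,-1),\qquad\eta_2=w_\theta d,\qquad\eta_3=w_\beta w_\zeta$$
all have square $1$; for $\eta_3$, use $w_\beta^2=w_\zeta^2=h(-1,-1)$. For $m\in M$,
\begin{equation}\label{eq:wzeta}
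w_\zeta mw_\zeta^{-1}=\det(m)^{-1}m,\qquad\eta_3m\eta_3={}^tm^{-1}.
\end{equation}
The group $G$ is the disjoint union of the cells $C_i=P\eta_iP$, and each $C_0\cup\dots\cup C_i$ is closed. Since $T=T_1\cdot\eta_iT_1\eta_i$ for $i=1,2$, we have $C_1=J\eta_1J$ and $C_2=J\eta_2J$.

\subsection{Weil representations and principal series}\label{sec:weil}
We realize $\omega_\psi$ on the Schwartz functions on $k$, with $U_\alpha$ acting by translations and $N$ by multiplications. Evaluation at $0$ transforms under $N$ by the character $\psi_N$ which extends $\psi$ and is trivial on $U_\beta U_\gamma$. It transforms under a lift $\tilde t$ of $\beta^\vee(t)$ by $\varepsilon(\tilde t)|t|^{1/2}$, where $\varepsilon$ is a unitary genuine character.

For a character $\chi$ of $k^\times$, let $I(\chi)$ be the representation of $\wt\SL_2(k)$ obtained from $\varepsilon^{-1}\chi$ by normalized induction. If $k$ is finite, then $|t|=1$ and $\varepsilon$ is the quadratic character, so our $I(\chi)$ is the $I(\varepsilon\chi)$ of \cite{LZ1}. If $k$ is local, we define $\Re\chi$ by $|\chi|=|\cdot|^{\Re\chi}$.

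Throughout, $\rho=\pi\otimes\omega_\psi$. It is an irreducible representation of $\bar J$. We put
$$m(\Pi,\pi)=\dim\Hom_J(\Pi\otimes\rho^\vee,\BC),$$
where tensor products are completed if $k$ is archimedean. This number is at least $\dim\Hom_J(\Pi,\rho)$, with equality if $k$ is not archimedean.

Let $H=AV$, and define a character of $H$ by $\xi_\chi(h(t,1)v)=\chi(t)|t|^{5/2}\psi_\alpha(v)$.

\begin{lem}\label{lem:exchange}
Let $k$ be non-archimedean or finite. For every smooth representation $\Pi$ of $G$,
$$\Hom_J(\Pi,I(\chi)\otimes\omega_\psi)\cong\Hom_H(\Pi,\xi_\chi).$$
\end{lem}

\begin{proof}
The restriction of $\omega_\psi$ to the preimage of $J\cap B$ is induced from the character of the preimage of $T_1N$ given by evaluation at $0$. So $I(\chi)\otimes\omega_\psi$ is obtained from the character $\chi|\cdot|^{3/2}\otimes\psi_N$ of $T_1N$ by unnormalized induction. By Frobenius reciprocity, the left side is $\Hom_{T_1N}(\Pi,\chi|\cdot|^{3/2}\otimes\psi_N)$.

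A suitable representative of $s_\beta s_\alpha$ conjugates $\beta^\vee(t)$ to $h(t,1)$ and $N$ to $U_{-\beta}U_\alpha Z$. It carries $\psi_N$ to the character which is $\psi_\alpha$ on $U_\alpha Z$ and trivial on $U_{-\beta}$. Modulo $Z$, the groups $U_{-\beta}$ and $U_\gamma$ generate a Heisenberg group with center $U_\alpha$. By the Stone-von Neumann theorem, the twisted Jacquet module $\Pi_{U_\alpha Z,\psi_\alpha}$ is a multiple of $C_c^\infty(k)$, on which $U_{-\beta}$ acts by multiplications and $U_\gamma$ by translations. Hence $\lambda\mapsto\int_{U_\gamma}\lambda\circ\Pi(u)\,du$ is a bijection from its $U_{-\beta}$-invariant functionals to its $U_\gamma$-invariant functionals. Since $\gamma(h(t,1))=t$, this bijection multiplies the character of $A$ by $|t|$.
\end{proof}

\subsection{Generalized functions}\label{sec:gen}
From here to the end of Section \ref{sec:arch}, $k$ is local. We use two standard principles.

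First, an equivariant generalized function can be restricted to a submanifold transversal to the orbits. It vanishes near that submanifold if the restriction is zero.

Second, let $k$ be non-archimedean and let the action be algebraic. If no orbit in a locally closed invariant set carries a non-zero equivariant distribution, then neither does the set \cite[6.9, 6.15]{BZ}. This also holds for distributions on $\ell$-sheaves. An orbit carries a scalar equivariant distribution only if the given character agrees on the stabilizer with a ratio of modular characters. In particular, the character must be positive there.

\subsection{Dual representations}

\begin{lem}\label{lem:dual}
We have $\rho^\vee\cong\rho\circ\iota$. Consequently $m(\Pi^\vee,\pi)=\dim\Hom_J(\Pi^\vee\otimes\rho,\BC)$.
\end{lem}

\begin{proof}
The second claim follows from the first, because $\iota$ is inner on $G$. Since $\omega_\psi\circ\iota\cong\omega_\psi^\vee$, the first claim is equivalent to $\pi\circ\iota\cong\pi^\vee$. For $k=\BC$, $\iota$ is inner on $\SL_2(\BC)$ and $\pi$ is self-dual. For $k=\BR$, the two representations have the same Casimir eigenvalue and the same $K$-types, and these determine them.

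For non-archimedean $k$ of characteristic zero the lemma is in \cite{Su3}. The following argument applies in odd characteristic as well. It suffices to show that the character of $\rho$ is $\tau$-invariant. It is invariant under conjugation and $\psi$-equivariant under the center. Consider an element $s[u,z]$ with $s\in\SL_2(k)$. If $u\notin(s-1)k^2$, then conjugating it by the elements $[u',0]$ with $su'=u'$ multiplies it by arbitrary central elements, so its orbit carries no such distribution. Otherwise it is conjugate to some $s[0,z']$. This element is conjugate to its image under $\tau$, because $s$ and $s^{-1}$ are conjugate by a matrix of determinant $-1$ \cite[4.I.2]{MVW}. Now apply Section \ref{sec:gen}.
\end{proof}

\section{The general strategy and the open cell}\label{sec:open}

\subsection{The general strategy}\label{sec:strategy}
Let $E$ be an irreducible representation of $G$ or of $G\times\bar J$. Let $\lambda$ and $\lambda'$ be continuous functionals on $E$ and $E^\vee$. The matrix coefficient $c_{\lambda,\lambda'}(f)=\lambda(E(f)\lambda')$ is a generalized function on the group, tempered if $k$ is archimedean. We use the Gelfand-Kazhdan criterion in the following form. For the archimedean case see \cite{SZ1} for reductive groups and \cite{Su2} for Jacobi groups.

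\begin{lem}\label{lem:GK}
Let $\varsigma$ be $\tau$ or $g\mapsto g^{-1}$. Let $\Lambda$ be a non-zero space of continuous functionals on $E$, and let $\lambda'\neq0$. If $c_{\lambda,\lambda'}$ is $\varsigma$-invariant for all $\lambda\in\Lambda$, then $\dim\Lambda=1$, and $E^\vee$ is isomorphic to $g\mapsto E(\varsigma(g)^{-1})$.
\end{lem}

We recall the reason. For $\lambda\neq0$, the left and right kernels of the form $(f,f')\mapsto c_{\lambda,\lambda'}(f*f')$ are the kernels of the surjections $f\mapsto\lambda\circ E(f)\in E^\vee$ and $f'\mapsto E(f')\lambda'\in E$. The map $\varsigma$ exchanges them. This gives the isomorphism and shows that the left kernel does not depend on $\lambda$. Then Schur's lemma applies.

Put
$$R=\{(j_1,j_2)\in J\times J:\ j_1j_2^{-1}\in Z\},\qquad\Psi(j_1,j_2)=\psi(j_1j_2^{-1}).$$
The group $R$ acts on $G$ by $g\mapsto j_1gj_2^{-1}$. It is generated by $Z\times Z$ and the diagonal copy of $J$, and $\Psi$ is a character. Let $\mathcal D$ be the space of generalized functions $D$ on $G$, tempered if $k$ is archimedean, such that
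\begin{equation}\label{eq:D}
D(r\cdot g)=\Psi(r)D(g),\qquad r\in R.
\end{equation}
It is stable under $\tau$. We call $D$ \emph{odd} if $D\circ\tau=-D$.

Take $E=\Pi\otimes\rho^\vee$, and let $\lambda,\lambda'$ be $J$-invariant. Then $c=c_{\lambda,\lambda'}$ is invariant on both sides under the diagonal copy of $J$ in $G\times\bar J$. So $c(g,j)=D(gj^{-1})$ for a unique $D\in\mathcal D$, and $c\circ\tau$ corresponds to $D\circ\tau$. Our aim is to show that the odd part of $D$ is zero.

\subsection{Two lemmas on binary quadratic forms}
Both lemmas are low rank cases of known results \cite{AGRS,Su1,SZ2}. We give proofs which work over all our fields.

\begin{lem}\label{lem:O2}
Let $\varphi$ be a non-degenerate quadratic form on $k^2$. A generalized function $S$ on $k^2$ with $S(gu)=\det(g)S(u)$ for all $g\in\mathrm O(\varphi)$ is zero. The same holds with additional variables on which the group acts trivially.
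\end{lem}

\begin{proof}
Additional variables are removed by integrating against test functions. If $\varphi(u)\ne0$, the line $ku$ is transversal to the orbit of $u$ and is fixed by a reflection. So $S$ is supported on $\varphi=0$. If $S$ is supported at $0$, then it is zero, because every $\mathrm{SO}(\varphi)$-invariant combination of derivatives of the delta function is $\mathrm O(\varphi)$-invariant.

It remains to exclude the case where $\varphi=xy$ and $S$ is non-zero on $k^2-\{0\}$. There is a generalized function $S_0$ supported at $0$ such that $S=S_0(xy)$ on $x\neq0$ and $S=-S_0(xy)$ on $y\neq0$. After multiplying $S$ by a scalar, and by a monomial in $xy$ and $\overline{xy}$ if $k$ is archimedean, we may assume that $S_0$ is the delta function. Then, for $f$ vanishing near $0$,
$$S(f)=\int f(x,0)\,d^\times x-\int f(0,y)\,d^\times y.$$
Take $f(x,y)=f_0(tx,t^{-1}y)-f_0(x,y)$, where $f_0$ is a test function equal to $1$ near $0$ and $|t|\ne1$. The right side is a non-zero multiple of $\log|t|$. But $S(f)=0$ by invariance.
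\end{proof}

Let $\mathcal Q$ be the space of quadratic forms on $k^2$. The group $\GL_2^\pm=\{g:\det g=\pm1\}$ acts on $\mathcal Q\times k^2$ by $g(\varphi,u)=(\varphi\circ g^{-1},gu)$.

\begin{lem}\label{lem:Q}
A tempered generalized function $S$ on $\mathcal Q\times k^2$ which transforms under $\GL_2^\pm$ by $\det$ is zero.
\end{lem}

\begin{proof}
If $\varphi_0$ is non-degenerate, then $k^\times\varphi_0\times k^2$ is transversal to the orbits. By Lemma \ref{lem:O2}, $S$ is supported on degenerate forms.

Let $S_1$ be the restriction of $S$ to $\mathcal Q\times\{e_1\}$, and write $\varphi=ax^2+bxy+cy^2$ with $a=\varphi(e_1)$. Where $a\ne0$, the plane $b=0$ is transversal to the orbits of the unipotent stabilizer of $e_1$, and it is fixed by $\diag(1,-1)$. So $S_1$ is supported on $a=b^2-4ac=0$, hence on $b=0$.

The Fourier transform of $S$ in $\varphi$, with respect to the invariant form $b^2-4ac$, satisfies the same hypothesis. Therefore $\widehat S_1$ is also supported on $b=0$. But $\widehat S_1$ is a polynomial in $b$ (constant in $b$ if $k$ is non-archimedean), because $S_1$ is supported on $b=0$. Thus $S_1=0$, and $S$ is supported on $u=0$.

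Finally, the symplectic Fourier transform of $S$ in $u$ also satisfies the hypothesis, because $g$ and $\det(g)g$ have the same determinant and the same action on $\mathcal Q$. So it is supported on $u=0$ too, and $S=0$.
\end{proof}

\subsection{The open cell}

\begin{prop}\label{prop:open}
Every odd element $D$ of $\mathcal D$ vanishes on $C_3$.
\end{prop}

\begin{proof}
We have $C_3=VMw_\zeta V$. Choose a polynomial lift $\dot u\in V$ of $[u,0]$. Then $C_3$ is the product of $R\cap(V\times V)$ and the slice $\{\dot u\,mw_\zeta\,\dot u: m\in M,\ u\in k^2\}$. So $D|_{C_3}$ is determined by $S(m,u)=D(\dot u\,mw_\zeta\,\dot u)$, and $S$ does not depend on the lift.

Write $m=t+X$ with $t$ a scalar and $X$ of trace zero. Identify $X$ with the quadratic form $u\mapsto\det(u,Xu)$. Then $g\in\GL_2^\pm$ acts by $X\mapsto\det(g)gXg^{-1}$. Since $w_\zeta$ commutes with $\SL_2(k)$, $S$ is $\SL_2(k)$-invariant. By \eqref{eq:wzeta},
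$${}^\tau(mw_\zeta)=\det(m)\,dm^{-1}d\,w_\zeta=(t-dXd)\,w_\zeta.$$
So $\tau$ acts on the slice by $(t,X,u)\mapsto(t,-dXd,-du)$, which is the action of $-d\in\GL_2^\pm$. Hence $S$ transforms by $\det$.

The set $M$ is defined by $t^2+\det X\ne0$. Multiply $S$ by a test function of the invariants $(t,\det X)$ supported in this region, and integrate over $t$. The result is tempered on $\mathcal Q\times k^2$, so it vanishes by Lemma \ref{lem:Q}. Therefore $S=0$.
\end{proof}

\section{Multiplicity one over non-archimedean fields}\label{sec:padic}

In this section $k$ is non-archimedean.

\begin{thm}\label{thm:padic}
For all irreducible $\Pi$ and $\pi$ we have $m(\Pi,\pi)\le1$. If $m(\Pi,\pi)=1$, then $\Pi\cong\Pi^\vee$.
\end{thm}

We first prove this under an extra hypothesis.

\begin{prop}\label{prop:both}
If $m(\Pi,\pi)\ne0$ and $m(\Pi^\vee,\pi)\neq0$, then $m(\Pi,\pi)=1$ and $\Pi\cong\Pi^\vee$.
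\end{prop}

The proof occupies the next two subsections.

\subsection{The case where \texorpdfstring{$\pi$}{pi} is not a principal series}
Assume that $\pi$ is not of the form $I(\chi)$. Then all its twisted Jacquet modules with respect to $U_\beta$ have dimension at most one. For the trivial character, this holds because $\pi$ is supercuspidal or a proper subquotient of some $I(\chi)$, whose Jacquet module has dimension two. For the other characters it is the uniqueness of Whittaker models \cite{GHP}. (The usual proof works in odd characteristic too: the lift of $\tau$ fixes $U_\beta$ and the lifts of $w_\beta(t)$ and $\pm1$, which represent the relevant double cosets.)

Let $N_0=U_\beta U_\gamma$, an abelian subgroup of $\bar J$ fixed pointwise by $\tau$. The twisted Jacquet modules of $\omega_\psi$ with respect to $U_\gamma$ are one-dimensional. So the twisted Jacquet modules of $\rho$ with respect to $N_0$ have dimension at most one, and by Lemma \ref{lem:dual} the same holds for $\rho^\vee$.

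Let $\mathcal E$ be the algebra of operators $\rho^\vee(f)$ with $f\in C_c^\infty(\bar J)$. By Lemma \ref{lem:dual}, there is a non-degenerate bilinear form on $\rho^\vee$ with $\langle jv,v'\rangle=\langle v,{}^\tau\!j\,v'\rangle$. So $\tau$ acts on $\mathcal E$, by taking adjoints.

\begin{lem}\label{lem:N0}
Every functional on $\mathcal E$ which is invariant under conjugation by $N_0$ is $\tau$-invariant.
\end{lem}

\begin{proof}
We claim that every bilinear form $b$ on $\rho^\vee$ with $b(nv,v')=b(v,nv')$ for $n\in N_0$ is symmetric. Such a form factors through the smooth $N_0$-module $\rho^\vee\otimes_{N_0}\rho^\vee$. The twisted Jacquet modules of this module are the tensor squares of those of $\rho^\vee$, so the flip acts trivially on each of them. The $(-1)$-eigenspace of the flip therefore has no non-zero twisted Jacquet module, and it is zero. This proves the claim.

In particular $\langle\,,\rangle$ is symmetric. Identify $\mathcal E$ with $\rho^\vee\otimes\rho^\vee$ by $v\otimes v'\mapsto\langle\,\cdot\,,v'\rangle v$. Then $\tau$ is the flip, and the $N_0$-invariant functionals are the forms $b$ of the claim.
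\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:both} in this case.}
By Lemma \ref{lem:dual}, there is a non-zero $J$-invariant functional $\lambda'$ on $\Pi^\vee\otimes\rho$. Let $c=c_{\lambda,\lambda'}$ be as in Section \ref{sec:strategy}, and put $F=c-c\circ\tau$. By Lemma \ref{lem:GK}, it suffices to show that $F=0$.

We view $F$ as a functional on $C_c^\infty(G)\otimes\mathcal E$. By Proposition \ref{prop:open}, it is supported on $C_0\cup C_1\cup C_2$. By Section \ref{sec:gen}, it is enough to consider one double coset $Jg_0J$ at a time. Frobenius descent then gives a functional $F_0$ on $\mathcal E$, that is, a distribution on $\bar J$, with
$$F_0(j_1xj_2^{-1})=F_0(x)\qquad\text{whenever }j_1g_0=g_0j_2.$$
If $g_0$ is fixed by $\tau$, then $F_0\circ\tau=-F_0$. By Lemma \ref{lem:N0}, we then only need to show that $F_0$ is invariant under conjugation by $N_0$.

Step (1), the cell $C_2$. Take $g_0=w_\theta$, which is fixed by $\tau$. It commutes with $U_\gamma$ and exchanges $U_\beta$ with $U_\kappa\subset V_1$. So $F_0$ is invariant under conjugation by $U_\gamma$, and under left and right translation by $U_\beta$. Hence $F_0=0$.

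Step (2), the cell $C_1$. Take $g_0=\eta_1d$, which is fixed by $\tau$. It exchanges $U_\beta$ with $U_\theta\subset V_1$, and $U_\gamma$ with the center $U_\zeta$ of $\bar J$. So $F_0$ transforms by characters under left and under right translation by $N_0$. Since $F_0\circ\tau=-F_0$, the two characters agree unless $F_0=0$. Hence $F_0=0$.

Step (3), the cell $C_0$. Take $g_0=h(a,1)$. The relation $[0,az]g_0=g_0[0,z]$ forces $F_0=0$ if $a\ne1$. If $a=1$, then $F_0$ is invariant under conjugation by $\bar J$, so again $F_0=0$.
\qed

\subsection{The case where \texorpdfstring{$\pi$}{pi} is a principal series}
Now let $\pi=I(\chi)$ be irreducible. Then it is also induced from a character of real part $-\Re\chi$, so we may assume that $\Re\chi\le0$. Put $\xi=\xi_\chi$. By Lemma \ref{lem:exchange} and Lemma \ref{lem:GK} with $\varsigma(g)=g^{-1}$, Proposition \ref{prop:both} in this case follows from the next lemma.

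\begin{lem}\label{lem:ps}
Suppose that $\chi^2\ne|\cdot|$. Let $D$ be a generalized function on $G$ with
$$D(h_1gh_2^{-1})=\xi(h_1)\xi(h_2)D(g)\quad(h_1,h_2\in H),\qquad D(g^{-1})=-D(g).$$
Then $D=0$.
\end{lem}

\begin{proof}
A double coset of $H$ which contains an element of square $1$ carries no such distribution. We treat the cells in decreasing order. For $m_i\in M$, let $c_i$ denote the lower left entry of $m_i$. Then $\psi_\alpha(m_i\bx_\gamma(y)m_i^{-1})=\psi(c_iy)$.

Step (1), the cell $C_3$. Here $D$ is determined by $S(m)=D(m\eta_3)$. By \eqref{eq:wzeta}, $S$ is invariant under conjugation by $A$, and $S({}^tm)=-S(m)$. Cut $S$ off by a test function of $\det m$. Then apply Lemma \ref{lem:O2} to the two off-diagonal entries, with the diagonal entries as additional variables. We get $S=0$.

Step (2), the cell $C_2$. Pull $D$ back along $(m_1,m_2)\mapsto m_1\eta_2m_2^{-1}$. We obtain a distribution $S$ on $M\times M$ which determines $D$ on $C_2$ and changes sign when $m_1$ and $m_2$ are exchanged. We have
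$$\eta_2U_\beta\eta_2=U_\kappa,\qquad\eta_2\bx_\gamma(y)\eta_2=\bx_\gamma(-y),\qquad\eta_2h(a,b)\eta_2=h(a,(ab)^{-1}).$$
The second relation gives $\psi((c_1-c_2)y)S=S$ for all $y$, so $S$ is supported on $c_1=c_2$. Up to positive characters, $S$ is equivariant under left translation by $A\times A$ with character $\xi\otimes\xi$. It is likewise invariant under right translation by $U_\beta\times U_\beta$ and by the pairs $(h(a,b),h(a,(ab)^{-1}))$.

On the set $c_1=c_2\ne0$, these translations act transitively on the bottom rows and determinants of $m_1,m_2$. We apply Frobenius descent to the fibre
$$m_i=\bspm x_i&1\\1&0\espm,\qquad(x_1,x_2)\in k^2.$$
For $b\in k^\times$, the fibre is preserved by
$$(m_1,m_2)\mapsto\big(h(b^{-1},1)\,m_1\,h(1,b),\ h(b,1)\,m_2\,h(1,b^{-1})\big),$$
which acts as $(x_1,x_2)\mapsto(b^{-1}x_1,bx_2)$. The character $\xi\otimes\xi$ is trivial on this torus, so the descended distribution transforms under it by a positive character. Exchanging $x_1$ and $x_2$ inverts the torus, so this character is trivial unless the distribution is zero. By Lemma \ref{lem:O2}, the distribution is zero.

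The set $c_1=c_2=0$ is a single orbit of the translations above. It corresponds to the double coset $H\eta_2H$, which carries nothing.

Step (3), the cell $C_1$. Since $\eta_1$ exchanges $U_\gamma$ and $U_\zeta$, the double coset of $m_1\eta_1m_2^{-1}$ can carry a distribution only if $c_1=c_2=0$. It then contains an element $g\in T\eta_1$. The stabilizer of $g$ in $H\times H$ is isomorphic to $AU_\gamma U_\zeta U_\kappa$, and it contains $(a,a)$ for $a=h(t,1)$. This element acts on the tangent space of the orbit, $\fr a+\fr u_\alpha+\fr u_{-\alpha}+\fr n$, with determinant $t^6$. An equivariant distribution on the orbit therefore requires $\xi(a)^2=|t|^6$. This says that $\chi^2=|\cdot|$, which is excluded.

Step (4), the cell $C_0$. The double coset of $m\in M$ can carry a distribution only if $\psi_\alpha(mvm^{-1})\psi_\alpha(v)=1$ for all $v\in V$. This means that the bottom row of $m$ is $(0,-1)$. The double coset then contains an involution $\bspm1&x\\0&-1\espm$, so it carries nothing.
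\end{proof}

\subsection{Removing the extra hypothesis}

\begin{lem}\label{lem:temp}
If $\Pi$ is tempered and $\Re\chi<1/2$, then $\dim\Hom_J(\Pi,I(\chi)\otimes\omega_\psi)=\dim\Pi_{U,\psi_U}$. This is $1$ if $\Pi$ is generic, and $0$ otherwise.
\end{lem}

\begin{proof}
The space $\Pi_{V,\psi_\alpha}$ is a smooth representation of $AU_\beta$, the mirabolic subgroup of $M$. Its Bernstein-Zelevinsky filtration \cite[\S5]{BZ} is an exact sequence of $A$-modules
$$0\to C_c^\infty(A)\otimes\Pi_{U,\psi_U}\to\Pi_{V,\psi_\alpha}\to(\Pi_N)_{U_\alpha,\psi}\to0.$$
The last term is finite-dimensional, since $\Pi_N$ has finite length. The modular character of $Q$ at $h(t,1)$ is $|t|^6$. So by Casselman's criterion, the characters of $A$ occurring in the last term have real part at least $3$. Thus $\chi|\cdot|^{5/2}$ does not occur, and the last term contributes neither to $\Hom_A$ nor to $\mathrm{Ext}^1_A$. The lemma follows from Lemma \ref{lem:exchange} and the uniqueness of Whittaker models \cite{Sh}.
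\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:padic}.}
Suppose that $m(\Pi,\pi)\ne0$.

Case (1), $\Pi$ is not tempered. Then $\Pi$ is the Langlands quotient attached to a proper parabolic subgroup $P'$ and a representation $\sigma$ of its Levi factor, which is $T$ or $\GL_2(k)$. The dual $\Pi^\vee$ is the Langlands quotient attached to the opposite parabolic subgroup and $\sigma^\vee$. Conjugation by $\eta_3$ exchanges the two parabolic subgroups. It acts on $T$ by inversion, and on a Levi factor $\GL_2(k)$ by $m\mapsto{}^tm^{-1}$ up to an inner automorphism. So it takes $\sigma^\vee$ to $\sigma$ \cite{GK}. Hence $\Pi\cong\Pi^\vee$, and Proposition \ref{prop:both} applies.

Case (2), $\Pi$ and $\pi$ are tempered. Both are unitary, so complex conjugation gives $\Hom_J(\Pi^\vee\otimes\rho,\BC)\neq0$. By Lemma \ref{lem:dual}, $m(\Pi^\vee,\pi)\ne0$, and Proposition \ref{prop:both} applies.

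Case (3), $\Pi$ is tempered and $\pi$ is not. Then $\pi$ embeds in some $I(\chi)$ with $\Re\chi<0$. By Lemma \ref{lem:temp}, $m(\Pi,\pi)=1$ and $\Pi$ is generic. By the same lemma, $\Pi$ has a model with respect to an irreducible summand of the unitary representation $I(1)$. So $\Pi$ is self-dual by Case (2).
\qed

\section{Multiplicity one over archimedean fields}\label{sec:arch}

In this section $k$ is $\BR$ or $\BC$. Every irreducible representation of $G$ is then self-dual, because $-1$ lies in the real Weyl group of the fundamental Cartan subgroup \cite{Ad}.

We give $G$ the bi-invariant pseudo-Riemannian metric defined by the real part of the Killing form $(\,,)$. Its Laplacian $\Omega$ is the Casimir operator, and $\tau$ is an isometry. We write tangent vectors at $g$ as $Xg$ or $gX$ with $X\in\fr g$, and $X_r$ denotes a root vector.

\begin{thm}\label{thm:arch}
Every odd element of $\mathcal D$ which is an eigenvector of $\Omega$ is zero. Consequently, $m(\Pi,\pi)\le1$ for all irreducible $\Pi$ and $\pi$.
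\end{thm}

The second statement follows from the first, Lemma \ref{lem:dual} and Lemma \ref{lem:GK}. Indeed, the element $D$ attached to a matrix coefficient in Section \ref{sec:strategy} is an eigenvector of $\Omega$, and so is its odd part.

\subsection{Three vanishing tests}
Parts (a) and (b) of the next lemma are the metrical properness and unipotent incompatibility of \cite{JSZ}; part (a) goes back to \cite{Sh}.

\begin{lem}\label{lem:tests}
Let $Y$ be a closed $R$-stable submanifold of an $R$-stable open set $O\subset G$. Let $D$ be a generalized function on $O$ which satisfies \eqref{eq:D}, is an eigenvector of $\Omega$, and is supported on $Y$. Then $D$ vanishes near $y\in Y$ in each of the following cases.
\begin{enumerate}
\item[(a)] The metric is not identically zero on $(T_yY)^\perp$.
\item[(b)] There is a closed subgroup $R_0\subset R$ whose stabilizers on $Y$ are unipotent and of constant dimension, and $\Psi$ is non-trivial on the stabilizer of $y$.
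\item[(c)] There are a closed subgroup $R_0\subset R$ and an isometry $\phi$ with the following properties.
\begin{itemize}
\item $R_0$ acts locally freely at $y$, and near $y$ the bundle $TY^\perp$ is tangent to the $R_0$-orbits.
\item The functional $\ell_y:X\cdot y\mapsto d\Psi(X)$, $X\in\fr r_0$, is non-zero on $(T_yY)^\perp$.
\item $\phi$ fixes $y$, preserves $Y$, normalizes $R_0$, and multiplies $d\Psi|_{\fr r_0}$ by $2$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $y$ is in the support of $D$, and let $n$ be the transversal order of the germ of $D$ at $y$. Let $\mathcal N\cong(TY^\perp)^*$ be the complexified normal bundle. The top order part of $D$ is a generalized section $\sigma$ of $\Sym^n\mathcal N$, twisted by a line bundle of densities, and $y$ is in its support. In each case we find a smooth bundle map which is injective at $y$ and kills $\sigma$ near $y$. This is a contradiction.

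(a) The part of order $n+2$ of $\Omega D$ is zero. It is the product of $\sigma$ with the non-zero element of $\Sym^2\mathcal N$ given by the metric on $TY^\perp$.

(b) Choose a smooth function $X$ from a neighborhood of $y$ to $\fr r_0$ such that $X(y')\cdot y'=0$ for $y'\in Y$ and $d\Psi(X(y))\ne0$. The resulting vector field multiplies $D$ by $d\Psi(X)$. It vanishes on $Y$, so it acts on $\sigma$ by a bundle map, and this map is nilpotent. The difference of the two is invertible at $y$.

(c) Take local coordinates in which $Y=\{x_1=\dots=x_e=0\}$. Since $TY^\perp\subset TY$, the coefficients of $\partial_{x_i}\partial_{x_j}$ in $\Omega$ vanish on $Y$. So $\Omega$ raises transversal order by at most one. It induces a first order differential operator $\bar\Omega$ from top parts of order $n$ to top parts of order $n+1$. This operator commutes with the isometries that preserve $Y$, and $\bar\Omega\sigma=0$. For a smooth function $f$ on $Y$, the Leibniz rule for $\Omega$ gives
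$$\bar\Omega(f\sigma')=f\,\bar\Omega\sigma'+2\,(df|_{TY^\perp})\cdot\sigma'.$$
Thus $\bar\Omega$ differentiates only along the $R_0$-orbits. It therefore acts on locally $R_0$-invariant sections by a bundle map $\mathcal L$.

Near $y$, $Y$ is the product of a neighborhood of $1$ in $R_0$ and a slice, and $\sigma$ is $\Psi$ times an invariant generalized section. Hence $(\mathcal L+2\ell)\sigma=0$, where $\ell$ acts by multiplication in the symmetric algebra.

The isometry $\phi$ commutes with $\mathcal L_y$ and rescales $\ell_y$ by $2^{\pm1}$. So all the maps $\mathcal L_y+2^i\ell_y$, $i\in\mathbb Z$, have the same rank. Multiplication by $\ell_y\ne0$ is injective, so these maps are injective for large $i$. Hence $\mathcal L_y+2\ell_y$ is injective.
\end{proof}

\subsection{Orbits in the cell of codimension one}\label{sec:C2}
Dimensions are now taken over $k$. Put $w=w_\theta$. We have $C_2=JwJ$, of dimension $13$, and $J\cap wJw^{-1}=U_\beta U_\gamma U_\kappa$ by \eqref{eq:refl}. The rule $j_1wj_2\mapsto j_2j_1$ matches the $R$-orbits in $C_2$ with the orbits in $J/Z=\SL_2(k)\ltimes k^2$ under left and right translation by $U_\beta$ and conjugation by $U_\gamma$. Both orbit spaces are quotients of $J\times J$ by free actions followed by the remaining group action. So stable submanifolds, their codimensions and transversal slices also correspond.

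By the Bruhat decomposition of $\SL_2(k)$, the group $J/Z$ is the disjoint union of the open set $U_\beta U_\gamma\{w_\beta(t)\}U_\gamma U_\beta$ and the hypersurface
$$\{h(\mu,\mu^{-1})\bx_\beta(b)\bx_\gamma(y)\bx_\alpha(x)\}.$$
Let $Y\subset C_2$ correspond to this hypersurface, and let $Y'\subset Y$ correspond to $x=0$. Their dimensions are $12$ and $11$. The coordinate $\mu$ defines an $R$-invariant submersion $Y\to k^\times$.

Every $n\in wT$ is $T_1$-conjugate to a unique $wh(\mu,\mu^{-1})$. Since $(wh(\mu,\mu^{-1}))^2=\theta^\vee(-1)\kappa^\vee(\mu)\beta^\vee(\mu)$, we have
\begin{equation}\label{eq:n}
\Ad(n)X_\gamma=\mu X_\gamma,\qquad\zeta(n^2)=-\mu.
\end{equation}
It follows that $Y=R\cdot BwB$, with $\mu(u_1nu_2)=\mu(n)$ for $u_1,u_2\in U$, and that $Y'=R\cdot wTU_\gamma$. In particular, $Y'$ and $\mu$ are preserved by conjugation by $T$. If $\mu\ne1$, conjugation by $U_\gamma$ removes the coordinate $y$. So every orbit in $Y$ with $\mu\ne1$ contains an element $n\bx_\alpha(x)$ with $n\in wT$, and it lies in $Y'$ exactly when $x=0$.

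\subsection{Proof of Theorem \ref{thm:arch}}
Let $D\in\mathcal D$ be odd and an eigenvector of $\Omega$. By Proposition \ref{prop:open}, it vanishes on $C_3$. We remove the other strata in turn. Each is closed in its union with those already removed, and this union is open. Since the support of $D$ is $R$-stable, it suffices to consider one point in each orbit.

Step (1), the set $C_2-Y$. Consider the three-parameter family
$$g=w\,x\,s,\qquad x=\bx_\gamma(y)\bx_{-\gamma}(y')\bx_\gamma(y),\qquad s=w_\beta(t).$$
For $y'=0$ it meets every orbit in $C_2-Y$, and it is transversal to these orbits within $C_2$. The direction $y'$ is transversal to $C_2$, because $X_{-\gamma}\notin\fr p+\Ad(w)\fr p$. So $D$ can be pulled back to the family near $y'=0$.

The elements $w,x,s$ are fixed by $\tau$, and $w$ commutes with $x$. Hence ${}^\tau g=sgs^{-1}$. Since $D$ is invariant under conjugation by $J$, the pull-backs of $D$ and $D\circ\tau$ are equal. So they are zero, and $D$ vanishes near $C_2-Y$.

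Step (2), the set $Y-Y'$ with $\mu\ne\pm1$. Let $g=n\bx_\alpha(x)$ with $x\ne0$. Its stabilizer in $R$ consists of the pairs $(u,g^{-1}ug)$ with $u\in U_\beta U_\gamma U_\kappa$ and $u\equiv g^{-1}ug$ modulo $Z$. It is unipotent. Normalize the root vectors so that, modulo $\fr v_1$,
$$\Ad(\bx_\alpha(-x))X_\beta\equiv X_\beta+xX_\gamma+x^2X_\zeta,\qquad\Ad(\bx_\alpha(-x))X_\gamma\equiv X_\gamma+2xX_\zeta.$$
Let $X=aX_\beta+bX_\gamma+c\,\Ad(n)X_\beta$, a general element of $\fr u_\beta+\fr u_\gamma+\fr u_\kappa$. By \eqref{eq:n},
$$X-\Ad(g^{-1})X\equiv(a-c)X_\beta+\big((1-\mu^{-1})b-cx\big)X_\gamma-(2\mu^{-1}bx+cx^2)X_\zeta.$$
So the stabilizer has dimension one and is given by $a=c=(1-\mu^{-1})b/x$. On it the coefficient of $X_\zeta$ is $-(1+\mu^{-1})bx$. Thus $\Psi$ is non-trivial on the stabilizer, and Lemma \ref{lem:tests}(b) applies.

Step (3), the set $Y'$ with $\mu\ne\pm1$. We apply Lemma \ref{lem:tests}(c) at $n\in wT$, with the normal subgroup $R_0=R\cap(V\times V)$ of $R$. Since $\fr v\cap\Ad(n)\fr v=kX_\gamma$ and $\mu\neq1$, the group $R_0$ acts locally freely at $n$. The tangent space of its orbit contains $\fr zn$, $n\fr z$ and $X_\gamma n-nX_\gamma=(1-\mu)X_\gamma n$. So it contains
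$$X_rn,\qquad r\in\{\beta,\gamma,\zeta,\kappa,-\alpha,\theta,-\theta\}.$$
These seven vectors, the plane $\fr tn$, and the vectors $X_\alpha n-nX_\alpha$ and $X_{-\beta}n-nX_{-\beta}$ span the $11$-dimensional space $T_nY'$. Hence $(T_nY')^\perp$ lies in the span of the $X_rn$ with $r\in\{\beta,\gamma,\zeta,\kappa,-\alpha\}$, and it is tangent to the $R_0$-orbit. Since $R_0$ is normal in $R$, the same holds at all points of the stratum.

Put $\nu=X_\zeta n-\mu^{-1}nX_\zeta$. By \eqref{eq:n},
$$(\Ad(n)X_\zeta,X_\alpha)=(\Ad(n^2)X_\zeta,\Ad(n)X_\alpha)=-\mu\,(X_\zeta,\Ad(n)X_\alpha).$$
So $\nu$ is orthogonal to $X_\alpha n-nX_\alpha$. It is orthogonal to the other spanning vectors for weight reasons, so $k\nu\subset(T_nY')^\perp$. Now $\nu$ is the tangent vector defined by $(X_\zeta,\mu^{-1}X_\zeta)\in\fr r_0$. Since $1-\mu^{-1}\ne0$, the functional $\ell_n$ is non-zero on $k\nu$.

For $\phi$ we take conjugation by $\gamma^\vee(2)$. This element commutes with $n$, and $\zeta(\gamma^\vee(2))=2$.

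Step (4), the set $Y_\pm=Y\cap\{\mu=\pm1\}$. Let $g=u_1nu_2\in BwB$ lie in $Y_\pm$. The tangent space $T_gY_\pm$ contains $u_1(\fr un+\ker(d\gamma)n)u_2$, where $\ker(d\gamma)\subset\fr t$. It does not contain $u_1(\fr tn)u_2$, because $d\mu$ is non-zero there. So some normal vector has the form $u_1(Xn)u_2$, with $X$ orthogonal to $\fr u+\ker(d\gamma)$ but not to $\fr t$. Then $X\in\fr t+\fr u$, and its $\fr t$-component is a non-zero multiple of the coroot of $\gamma$. Thus $(X,X)\ne0$, and Lemma \ref{lem:tests}(a) applies.

Step (5), the cell $C_1$. By \eqref{eq:refl},
$$(T_{\eta_1}C_1)^\perp=(\fr v\cap\Ad(\eta_1)\fr v)\eta_1=(\fr u_\gamma+\fr u_\zeta+\fr u_\kappa)\eta_1\subset\fr z\eta_1+\eta_1\fr z.$$
The group $P\times P$ is transitive on $C_1$ and normalizes $Z\times Z$. So $TC_1^\perp$ is everywhere tangent to the orbits of $Z\times Z$, which all have dimension $5$.

The subgroup $R_0=Z\times U_\zeta U_\theta$ acts freely at $\eta_1$, so near $\eta_1$ its orbits have the same tangent spaces. The functional $\ell_{\eta_1}$ is non-zero on $\fr u_\zeta\eta_1$. For $\phi$ we take conjugation by $h(2,1)$, which commutes with $\eta_1$. So Lemma \ref{lem:tests}(c) applies at $\eta_1$. At $p_1\eta_1p_2^{-1}$ we conjugate $R_0$ and $\phi$ by $(p_1,p_2)$. This only rescales the two factors of $\Psi|_{Z\times Z}$, so the conditions still hold.

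Step (6), the cell $C_0=P$. The stabilizer of $p\in P$ in $Z\times Z$ is $\{(pzp^{-1},z):z\in Z\}$, and $\Psi$ is non-trivial on it if $p\notin J$. So Lemma \ref{lem:tests}(b) removes $P-J$. Finally, $\fr j^\perp$ contains the coroot of $\zeta$, so Lemma \ref{lem:tests}(a) removes $J$. Therefore $D=0$.
\qed

\section{Multiplicities over finite fields}\label{sec:finite}

In this section $k=\mathbb F_q$ with $q$ odd. The Gelfand-Graev representation $\Gamma=\Ind_U^G(\psi_U)$ is multiplicity free \cite[Theorem 49]{St}, and its constituents are the generic representations. Put $\Delta(\chi)=\Ind_{AU}^G(\chi\otimes\psi_\alpha)$. The representation $\Ind_{AU_\alpha}^L(\chi\otimes\psi)$ is the sum of the $q$ irreducible generic representations $\sigma$ of $L\cong\GL_2(k)$ with central character $\chi$. Hence $\Delta(\chi)=\bigoplus_\sigma\Ind_Q^G(\sigma)$.

\begin{thm}\label{thm:finite}
For every character $\chi$ of $k^\times$,
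\begin{equation}\label{eq:finite}
\Ind_J^G(I(\chi)\otimes\omega_\psi)\cong\Gamma\oplus\Delta(\chi).
\end{equation}
If $\chi^2\ne1$, then $\Delta(\chi)$ is multiplicity free and has $q+2$ constituents. Exactly $q$ of them are generic, one in each $\Ind_Q^G(\sigma)$.
\end{thm}

\begin{rmk}
A cuspidal representation $\Pi$ does not occur in $\Delta(\chi)$. So its multiplicity in \eqref{eq:finite} is $1$ if it is generic and $0$ otherwise. This sharpens the multiplicity one theorem of \cite{LZ2}, without using character tables. The local proof cannot give multiplicity one here, because Lemma \ref{lem:O2} fails over finite fields: the difference of the characteristic functions of the two axes is a counterexample.
\end{rmk}

\noindent\textbf{Proof of Theorem \ref{thm:finite}.}
By Lemma \ref{lem:exchange}, the left side of \eqref{eq:finite} is $\Ind_H^G(\xi_\chi)$. The group $A$ permutes the non-trivial characters of $U_\beta$ simply transitively. So
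$$\Ind_H^{AU}(\xi_\chi)\cong\Ind_U^{AU}(\psi_U)\oplus(\chi\otimes\psi_\alpha),$$
and inducing to $G$ gives \eqref{eq:finite}.

Now let $\chi^2\ne1$. Since $I(\chi)\cong I(\chi^{-1})$, \eqref{eq:finite} gives $\Delta(\chi)\cong\Delta(\chi^{-1})$. Conjugation by $h(1,-1)$ shows that $\Delta(\chi^{-1})\cong\Delta(\chi)^\vee$. So $\Delta(\chi)$ is self-dual. It is therefore enough to show that its invariant bilinear forms are all symmetric, and that they form a space of dimension $q+2$.

Put $\xi=\chi\otimes\psi_\alpha$. These forms correspond to the functions $D$ on $G$ with $D(h_1gh_2^{-1})=\xi(h_1)\xi(h_2)D(g)$ for $h_1,h_2\in AU$, and transposition corresponds to $g\mapsto g^{-1}$. Let $n$ represent a Weyl group element $s$. The double coset $AUnAU$ supports such a function if and only if
$$\xi(h)\,\xi(n^{-1}hn)=1\qquad\text{for all }h\in AU\cap nAUn^{-1}.$$
We show that there are $q+2$ such double cosets and that each contains an involution.

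If $s\alpha>0$ or $s^{-1}\alpha>0$, the condition forces $s\alpha=\alpha$, so $s=1$ or $s_\kappa$. Otherwise $s$ is one of $s_\alpha,s_\theta,s_\zeta,-1$.

Case (1), $s=1$ or $s_\alpha$. Then $n$ centralizes $A$, and the condition fails because $\chi^2\ne1$.

Case (2), $s=s_\kappa$. Then $n$ inverts $A$, and the condition says that $n$ acts on $U_\alpha$ by $-1$. This gives one double coset, that of the involution $w_\kappa h(1,-1)$.

Case (3), $s=s_\theta$ or $s_\zeta$. Then $T$ is the direct product of $A$ and $nAn^{-1}$. So there is one double coset for each $s$, and it satisfies the condition. It contains the involution $w_\theta d$ or $w_\zeta d$.

Case (4), $s=-1$. Then $n$ inverts $T$, and all the $|T/A|=q-1$ double cosets satisfy the condition. Every element of $T\eta_3$ is an involution.

The total is $1+2+(q-1)=q+2$. Finally, each $\Ind_Q^G(\sigma)$ has exactly one generic constituent, by the heredity of Whittaker models (see \cite{Ro}; the proof is the same over finite fields). These $q$ constituents are distinct because $\Delta(\chi)$ is multiplicity free.
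\qed

\begin{thebibliography}{AGRS}

\bibitem[Ad]{Ad} J. Adams, \emph{The real Chevalley involution}, Compos. Math. 150 (2014).

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010).

\bibitem[BR]{BR} E. M. Baruch and S. Rallis, \emph{A uniqueness theorem of Fourier Jacobi models for representations of $\mathrm{Sp}(4)$}, J. London Math. Soc. 62 (2000).

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[GGP]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

\bibitem[Ge]{Ge} Y. Ge, \emph{Multiplicity one for five strongly tempered spherical varieties}, arXiv:2610.17888.

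\bibitem[GHP]{GHP} S. Gelbart, R. Howe and I. Piatetski-Shapiro, \emph{Uniqueness and existence of Whittaker models for the metaplectic group}, Israel J. Math. 34 (1979).

\bibitem[GK]{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in: Lie groups and their representations, Halsted, 1975.

\bibitem[Gi]{Gi} D. Ginzburg, \emph{On the standard $L$-function for $G_2$}, Duke Math. J. 69 (1993).

\bibitem[JSZ]{JSZ} D. Jiang, B. Sun and C.-B. Zhu, \emph{Uniqueness of Ginzburg-Rallis models: the Archimedean case}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[LZ1]{LZ1} B. Liu and Q. Zhang, \emph{Uniqueness of certain Fourier-Jacobi models over finite fields}, arXiv:1810.11901.

\bibitem[LZ2]{LZ2} B. Liu and Q. Zhang, \emph{On a converse theorem for $\bG_2$ over finite fields}, arXiv:1811.10472.

\bibitem[LS]{LS} Y. Liu and B. Sun, \emph{Uniqueness of Fourier-Jacobi models: the Archimedean case}, J. Funct. Anal. 265 (2013).

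\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Ro]{Ro} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26 (1973).

\bibitem[Sh]{Sh} J. Shalika, \emph{The multiplicity one theorem for $\GL_n$}, Ann. of Math. 100 (1974).

\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Su1]{Su1} B. Sun, \emph{Multiplicity one theorems for Fourier-Jacobi models}, Amer. J. Math. 134 (2012).

\bibitem[Su2]{Su2} B. Sun, \emph{On representations of real Jacobi groups}, arXiv:1004.5508.

\bibitem[Su3]{Su3} B. Sun, \emph{Dual pairs and contragredients of irreducible representations}, arXiv:0903.1418.

\bibitem[SZ1]{SZ1} B. Sun and C.-B. Zhu, \emph{A general form of Gelfand-Kazhdan criterion}, arXiv:0903.1409.

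\bibitem[SZ2]{SZ2} B. Sun and C.-B. Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. 175 (2012).

\end{thebibliography}

\end{document}
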